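\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\title[Disentanglement on arbitrary normed spaces]{Disentanglement and Factorisation for linear operators on arbitrary normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carbery, H\"anninen and Valdimarsson asked for which exponents an estimate on a weighted geometric mean of linear operators can be disentangled into linked weighted estimates on the individual operators. They gave a sufficient condition in terms of the Rademacher type of the domains. We answer their question for all normed spaces, and we identify the best constant.

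\medskip\noindent
The answer is governed by the dual spaces, and it comes with two results in the linear theory. First, Maurey factorisation of operators into $L^q$, $q<1$, holds under a cotype condition on the dual of the domain, with no approximation hypothesis. Second, at the exponent $2$ cotype is not the right condition: we construct a Banach space which fails to have cotype $2$, although every bounded operator from $c_0$ into it is $2$-summing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The disentanglement theory of Carbery, H\"anninen and Valdimarsson turns an estimate for a pointwise product of operators into weighted estimates for the factors. It was developed for positive operators in \cite{CHV1}, and was extended in \cite{CHV2} to general linear operators under a hypothesis of Rademacher type. In this paper we replace that hypothesis by one which is necessary and sufficient.

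\medskip\noindent
We begin with some notation and the main theorem of \cite{CHV2}. Throughout, measure spaces $(X,\mu)$ are nontrivial and $\sigma$-finite, $\cm(X)$ is the space of measurable functions, and normed spaces are nonzero and may be real or complex. A linear map $T:\cy\to\cm(X)$ {\bf saturates} $X$ if there is no set of positive measure on which every $Tf$ vanishes a.e. Equivalently, countably many of the sets $\{Tf\neq0\}$ cover $X$ up to a null set \cite[Section 2]{CHV3}. We fix
$$d\geq2,\qquad \theta_j>0,\qquad \sum_{j=1}^d\theta_j=1,\qquad 0<p_j<\infty,\qquad \gamma_j:=p_j\theta_j .$$
Given saturating linear maps $T_j:\cy_j\to\cm(X)$, our hypothesis will be that
\begin{equation}\label{hyp}
\int_X\prod_{j=1}^d|T_jf_j|^{\gamma_j}\dmu\leq B\prod_{j=1}^d\|f_j\|^{\gamma_j}\qquad\text{for all }f_j\in\cy_j .
\end{equation}
We say that \eqref{hyp} {\bf disentangles with constant $K$} if there are measurable $\phi_j\geq0$ such that
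\begin{equation}\label{concl}
\prod_{j=1}^d\phi_j^{\theta_j}\geq1\ \text{ a.e.},\qquad \int_X|T_jf|^{p_j}\phi_j\dmu\leq KB\|f\|^{p_j}\quad\text{for all $j$ and all $f\in\cy_j$}.
\end{equation}
By H\"older's inequality, \eqref{concl} implies \eqref{hyp} with $KB$ in place of $B$.

\begin{thm}[{\cite[Theorem 4.3]{CHV2}}]\label{old}
Suppose that for each $j$ either $p_j<2$ and $\cy_j$ has Rademacher type greater than $p_j$, or $p_j=2$ and $\cy_j$ has Rademacher type $2$. Then \eqref{hyp} disentangles, with a constant independent of $X$ and of the $T_j$.
\end{thm}

This is a partial answer to the following problem, posed in \cite{CHV2}.

\medskip\noindent
{\bf Basic Question.} Given normed spaces $\cy_j$, for which exponents $(p_j)$ does every inequality \eqref{hyp} disentangle?

\medskip\noindent
Theorem~\ref{old} was shown in \cite{CHV2} to give the full answer for the spaces $L^r$ with $r<\infty$. For $L^\infty$, on the other hand, it applies only when $p_j<1$.

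\medskip\noindent
To state the answer we need some definitions. Let $(\epsilon_k)$ denote independent random signs. A Banach space $Z$ has {\bf cotype} $r\in[2,\infty]$ if
\begin{equation}\label{cotype}
\Big(\sum_k\|z_k\|^r\Big)^{1/r}\leq C_0\,\be\Big\|\sum_k\epsilon_kz_k\Big\|
\end{equation}
for all finite sequences; every space has cotype $\infty$. An operator $u:c_0\to Z$ is {\bf $2$-summing} if $(\sum_k\|ua_k\|^2)^{1/2}\leq C\sup_i(\sum_k|a_k(i)|^2)^{1/2}$ for all finite sequences in $c_0$. For an infinite-dimensional normed space $\cy$ put
$$p(\cy):=\sup\{r':\cy^*\text{ has cotype }r\}\in[1,2],$$
where $r'$ is the conjugate exponent, and
$$\cp(\cy):=\begin{cases}(0,2]&\text{if every bounded operator $c_0\to\cy^*$ is $2$-summing,}\\ (0,p(\cy))&\text{otherwise.}\end{cases}$$
For finite-dimensional $\cy$ put $\cp(\cy):=(0,\infty)$. Finally, for $0<q<p<\infty$ and a bounded operator $T:\cy\to L^q(X)$, let $m_p(T)$ be the least constant such that
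$$\Big\|\Big(\sum_k|Tf_k|^p\Big)^{1/p}\Big\|_q\leq m_p(T)\Big(\sum_k\|f_k\|^p\Big)^{1/p}$$
for all finite sequences. Let $M_{p,q}(\cy)\in[1,\infty]$ be the supremum of $m_p(T)$ over all $X$ and all such $T$ of norm at most $1$.

\begin{thm}[Disentanglement on arbitrary normed spaces]\label{main}
Let $\cy_1,\dots,\cy_d$ be normed spaces. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $X$ and all saturating linear maps $T_j:\cy_j\to\cm(X)$ satisfying \eqref{hyp}, the inequality \eqref{hyp} disentangles with some finite constant $K$.
\item[(b)] The same holds with $K$ independent of $X$ and of the $T_j$.
\item[(c)] $p_j\in\cp(\cy_j)$ for every $j$.
\end{enumerate}
When these conditions hold, the least constant in {\rm(b)} is $\prod_{j=1}^dM_{p_j,\gamma_j}(\cy_j)^{\gamma_j}$.
\end{thm}

If $\cy$ has type $r$ then $\cy^*$ has cotype $r'$. If $\cy^*$ has cotype $2$ then every bounded operator $c_0\to\cy^*$ is $2$-summing, by a theorem of Maurey (see \cite[Theorem 11.14]{DJT}). Thus Theorem~\ref{main} contains Theorem~\ref{old} for normed spaces. It also applies to spaces with no nontrivial type. Indeed, the duals of $C^*$-algebras \cite{TJ}, of the disc algebra and of $H^\infty$ \cite{Bou} have cotype $2$, and so we have:

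\begin{cor}\label{examples}
Suppose that each $\cy_j$ is an $L^{r_j}$-space with $2\leq r_j\leq\infty$, a $C^*$-algebra, the disc algebra or $H^\infty$. Then \eqref{hyp} disentangles whenever all $p_j\leq2$.
\end{cor}

The passage from the multilinear problem to a linear one is short. The substance of Theorem~\ref{main} is the following linear statement.

\begin{thm}[Maurey factorisation without approximation]\label{linear}
Let $\cy$ be a normed space and let $0<q<p<\infty$. Then $M_{p,q}(\cy)<\infty$ if and only if $p\in\cp(\cy)$.
\end{thm}

For $p\neq2$ and infinite-dimensional $\cy$, the condition is just $p<p(\cy)$. One would like the condition at $p=2$ to be that $\cy^*$ has cotype $2$. This turns out to be false.

\begin{thm}[Cotype $2$ is not necessary]\label{counter}
There is a real Banach space $\cy$ such that every bounded operator $c_0\to\cy^*$ is $2$-summing, but $\cy^*$ does not have cotype $2$.
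\end{thm}

\subsection{Relation to the linear theory}
For $q\geq1$, and also for $p<1$, Theorem~\ref{linear} belongs to the classical theory of Maurey \cite{Mau} and Maurey--Pisier \cite{MP}. The new range is $q<1\leq p$. It cannot be avoided here, since if $d\geq3$ and all $p_j\leq2$ then some $\gamma_j$ is less than $1$. In this range the earlier results known to us assume either type or an approximation hypothesis. The closest is that of Kalton and Montgomery-Smith \cite[Theorem 4.5]{KMS}: if $\cy^*$ has cotype $2$, then every {\em strongly approximable} operator $\cy\to L^q$ factorises through a weighted $L^2$-space. See also Kalton and Tam \cite{KT}. Combined with our Section~\ref{sec:vv}, that result already gives Corollary~\ref{examples} for spaces with the bounded approximation property, such as $L^\infty$. Theorem~\ref{linear} needs no such hypothesis, and so covers for example the algebra $B(\ell^2)$, which fails the approximation property \cite{Sz}.

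\medskip\noindent
The spaces $Z$ for which all bounded operators $c_0\to Z$ are $2$-summing were studied by Dubinsky, Pe{\l}czy\'nski and Rosenthal \cite{DPR}. Among Banach lattices they are exactly the spaces of cotype $2$; see \cite{CN} for results under Gordon--Lewis-type hypotheses. As far as we know, the question whether they always have cotype $2$ had remained open. Talagrand \cite{Tal} showed that the weaker Orlicz property does not imply cotype $2$, but his example is a lattice and so cannot serve for Theorem~\ref{counter}.

\subsection{Structure of the paper}
In Section~\ref{sec:vv} we reduce Theorem~\ref{main} to Theorem~\ref{linear}, and we compute the best constant for Hilbert spaces. Theorem~\ref{linear} is proved in Section~\ref{sec:cotype} and Theorem~\ref{counter} in Section~\ref{sec:example}. In Section~\ref{sec:ext} we deduce multilinear duality and factorisation theorems. We also show there that the endpoint version of Theorem~\ref{old}, which is called the Aspiration in \cite{CHV2} and is false as stated, holds in a weak-type form.

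\section{Vector-valued disentanglement, one operator at a time}\label{sec:vv}

Our starting point is the following result. Its converse is immediate from H\"older's inequality.

\begin{thm}[{\cite[Theorem 2.3]{CHV2}}]\label{vvthm}
Suppose that the $T_j$ saturate $X$ and that, for all finite families $(f_{jk})$,
\begin{equation}\label{vv}
\int_X\prod_{j=1}^d\Big(\sum_k|T_jf_{jk}|^{p_j}\Big)^{\theta_j}\dmu\leq KB\prod_{j=1}^d\Big(\sum_k\|f_{jk}\|^{p_j}\Big)^{\theta_j}.
\end{equation}
Then there are $\phi_j\geq0$ satisfying \eqref{concl}.
\end{thm}

\begin{prop}[Reduction to the linear case]\label{reduction}
Write $M_j=M_{p_j,\gamma_j}(\cy_j)$. If every $M_j$ is finite, then statement {\rm(b)} of Theorem~\ref{main} holds, and its least constant is $\prod_jM_j^{\gamma_j}$. If some $M_j$ is infinite, then statement {\rm(a)} fails.
\end{prop}

\begin{proof}
Suppose that every $M_j$ is finite. Fix $(f_{jk})$, and put $G_j=\sum_k|T_jf_{jk}|^{p_j}$ and $c_j=\sum_k\|f_{jk}\|^{p_j}$. We claim that for $0\leq i\leq d$ and all $f_{i+1},\dots,f_d$,
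\begin{equation}\label{step}
\int_X\prod_{j\leq i}G_j^{\theta_j}\prod_{j>i}|T_jf_j|^{\gamma_j}\dmu\leq B\prod_{j\leq i}M_j^{\gamma_j}c_j^{\theta_j}\prod_{j>i}\|f_j\|^{\gamma_j}.
\end{equation}
For $i=0$ this is \eqref{hyp}. The case $i-1$ is a bound for the norm of $T_i:\cy_i\to L^{\gamma_i}(w\dmu)$, where $w=\prod_{j<i}G_j^{\theta_j}\prod_{j>i}|T_jf_j|^{\gamma_j}$. The measure $w\dmu$ is $\sigma$-finite, so the definition of $M_i$ gives the case $i$. The case $i=d$ is \eqref{vv} with $K=\prod_jM_j^{\gamma_j}$, and Theorem~\ref{vvthm} applies.

For the lower bound we use products, as in the Appendix of \cite{CHV2}. Let $S_j:\cy_j\to L^{\gamma_j}(X_j)$ have norm $1$. After discarding the largest set on which all $S_jf$ vanish, $S_j$ saturates $X_j$. On $X=X_1\times\dots\times X_d$ define $T_jf(x)=S_jf(x_j)$. These maps saturate $X$ and satisfy \eqref{hyp} with $B=1$. If \eqref{concl} holds then so does \eqref{vv}, and Fubini's theorem gives
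$$\prod_{j=1}^dm_{p_j}(S_j)^{\gamma_j}\leq K.$$
Taking suprema identifies the least constant. If $M_j=\infty$, choose contractions $S^{(n)}$ with $m_{p_j}(S^{(n)})\geq4^n$. The operator $\bigoplus_n2^{-n}S^{(n)}$, with values in $L^{\gamma_j}$ of the disjoint union, is bounded and has $m_{p_j}=\infty$. Taking $S_j$ to be a multiple of it, we see that no finite $K$ will do.
\end{proof}

Theorem~\ref{main} follows from Proposition~\ref{reduction} and Theorem~\ref{linear}, since $\gamma_j<p_j$.

\begin{remark}
Theorem~\ref{old} is proved in \cite{CHV2} for quasi-normed spaces as well. The first half of the proof above remains valid in that setting. Our characterisation in terms of $\cy^*$ is for normed spaces only, as is the Basic Question.
\end{remark}

For Hilbert spaces the constant is explicit, and is bounded independently of $d$ and $(\theta_j)$.

\begin{cor}
If the $\cy_j$ are infinite-dimensional complex Hilbert spaces and all $p_j=2$, then the least constant in {\rm(b)} is $\prod_j\Gamma(1+\theta_j)^{-1}$. This is less than $e^{\gamma_E}$, where $\gamma_E$ is Euler's constant.
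\end{cor}

\begin{proof}
Let $(\zeta_k)$ be independent standard complex Gaussians, so that $\be|\sum_k\zeta_ka_k|^{2\theta}=\Gamma(1+\theta)(\sum_k|a_k|^2)^\theta$. If $0<\theta<1$ and $T:\cy_j\to L^{2\theta}$ is a contraction, then
$$\Gamma(1+\theta)\int\Big(\sum_k|Tf_k|^2\Big)^\theta\dmu\leq\be\Big\|\sum_k\zeta_kf_k\Big\|^{2\theta}\leq\Big(\sum_k\|f_k\|^2\Big)^\theta .$$
Conversely, let $(e_k)$ be orthonormal and $Tf=\sum_{k\leq n}\zeta_k\langle f,e_k\rangle$. Then $\|T\|^{2\theta}=\Gamma(1+\theta)$, while $m_2(T)^{2\theta}\geq\be(n^{-1}\sum_{k\leq n}|\zeta_k|^2)^\theta\to1$. Hence $M_{2,2\theta}(\cy_j)^{2\theta}=\Gamma(1+\theta)^{-1}$. Finally, $\log\Gamma(1+\theta)>-\gamma_E\theta$ by strict convexity.
\end{proof}

The constant $e^{\gamma_E}$ arises for the same reason in the Gaussian rounding argument of \cite{AGOS}.

\section{General linear operators and cotype of the dual}\label{sec:cotype}

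In this section we prove Theorem~\ref{linear}. We write $M_{p,q}$ for $M_{p,q}(\cy)$.

\subsection{Classical tools}
Maurey's factorisation theorem \cite{Mau} states that if $0<q<u<\infty$ and $T:\cy\to L^q$ has $m_u(T)<\infty$, then $Tf=h\cdot Sf$, where $S:\cy\to L^u$ has norm at most $m_u(T)$ and $\|h\|_v\leq1$, $1/v=1/q-1/u$. It follows that
\begin{equation}\label{mono}
M_{p,u}\leq M_{p,q}\leq M_{p,u}M_{u,q}\qquad(0<q<u<p).
\end{equation}
The second inequality comes from the factorisation and H\"older's inequality. The first comes from the identity $\|F\|_u=\sup_{\|h\|_v\leq1}\|hF\|_q$, on considering the operators $hT$.

The next lemma is a form of the familiar passage from weak-type to strong-type factorisation (compare \cite{Pis}).

\begin{lem}[Maximal to vector-valued]\label{maxlem}
Let $0<q<p<u<\infty$. Suppose that $T:\cy\to L^q$ satisfies $\|\max_k|Tf_k|\|_q\leq C(\sum_k\|f_k\|^u)^{1/u}$ for all finite sequences. Then $m_p(T)\lesssim_{p,q,u}C$.
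\end{lem}

\begin{proof}
Let $\eta_k>0$ be independent with $\bp(\eta_k\leq t)=\exp(-t^{-p})$. For $a_k\geq0$, the variable $\max_k\eta_ka_k$ has the distribution of $\eta_1(\sum_ka_k^p)^{1/p}$, and $\be\eta_1^q<\infty$. Suppose that $\sum_k\|f_k\|^p=1$ and put $S=(\sum_k\eta_k^u\|f_k\|^u)^{1/u}$. Then
$$\be\eta_1^q\int\Big(\sum_k|Tf_k|^p\Big)^{q/p}\dmu=\be\big\|\max_k|T(\eta_kf_k)|\big\|_q^q\leq C^q\,\be S^q .$$
Since $\bp(\eta_k>t)\leq t^{-p}$, we have
$$\bp(S>\lambda)\leq\sum_k\be\min\{1,\eta_k\|f_k\|/\lambda\}^u\leq\frac u{u-p}\lambda^{-p}.$$
Therefore $\be S^q\lesssim_{p,q,u}1$.
\end{proof}

For any scalars, $|\sum_k\epsilon_ka_k|\geq\max_k|a_k|$ with probability at least $1/2$. So every contraction $T:\cy\to L^q$ satisfies
\begin{equation}\label{levy}
\big\|\max_k|Tf_k|\big\|_q^q\leq2\,\be\Big\|\sum_k\epsilon_kf_k\Big\|^q\leq2\Big(\sum_k\|f_k\|\Big)^q .
\end{equation}
By Lemma~\ref{maxlem} with $u=1$, for every normed space,
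\begin{equation}\label{below1}
M_{p,q}<\infty\qquad(0<q<p<1).
\end{equation}

We shall use cotype in its standard dual form.

\begin{lem}\label{duallem}
Suppose that $\cy^*$ satisfies \eqref{cotype} with $r<\infty$. For any $f_1,\dots,f_k\in\cy$ there is $F:\{\pm1\}^k\to\cy$ such that $f_i=\be\,\epsilon_iF(\epsilon)$ for each $i$, and $\max_\epsilon\|F(\epsilon)\|\leq2C_0(\sum_i\|f_i\|^{r'})^{1/r'}$.
\end{lem}

\begin{proof}
The infimum of $\max_\epsilon\|F(\epsilon)\|$ over all $F$ which represent $(f_i)$ in this way is a norm on $\cy^k$. It lies between $\max_i\|f_i\|$ and $\sum_i\|f_i\|$. The dual norm of $(y_i^*)$ is $\be\|\sum_i\epsilon_iy_i^*\|$. Now apply the Hahn--Banach theorem, H\"older's inequality and \eqref{cotype}.
\end{proof}

\subsection{Removing the approximation hypothesis}
Lemma~\ref{duallem} bounds $\max_{i\leq n}|Tf_i|$ by an average of $2^n$ functions $|TF(\epsilon)|$. For $q\geq1$ one concludes by Minkowski's inequality. For $q<1$, \eqref{below1} provides a substitute for Minkowski's inequality which loses an arbitrarily small power of the number of terms. With $2^n$ terms this loss is too great. The main observation is that polynomially many terms suffice. To see this we run the submultiplicativity argument familiar from \cite{MP}, keeping track of the size of the sample space.

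\begin{lem}[Short averages]\label{short}
Suppose that $\cy^*$ has cotype $r<\infty$, and let $\alpha>1/r'$. There is an integer $k\geq2$ with the following property. If $n=k^m$ with $m\geq0$, and $f_1,\dots,f_n$ lie in the unit ball of $\cy$, then
$$f_i=\frac1N\sum_{l=1}^N\sigma_{il}z_l,\qquad\text{where }\sigma_{il}=\pm1,\quad\|z_l\|\leq n^\alpha,\quad N=2^{km}\leq n^k .$$
\end{lem}

\begin{proof}
Choose $k$ with $2C_0k^{1/r'}\leq k^\alpha$. The case $m=0$ is trivial. Assume the result for $m$, and label $k^{m+1}$ given vectors as $f_{a,i}$, with $a\leq k^m$ and $i\leq k$. By Lemma~\ref{duallem}, $f_{a,i}=\be\,\epsilon_iF_a(\epsilon)$ with $\|F_a(\epsilon)\|\leq k^\alpha$. For each fixed $\epsilon\in\{\pm1\}^k$, apply the inductive hypothesis to the $k^m$ vectors $k^{-\alpha}F_a(\epsilon)$. This gives
$$F_a(\epsilon)=\frac1N\sum_{l=1}^N\sigma_{al}(\epsilon)z_l(\epsilon),\qquad\|z_l(\epsilon)\|\leq k^{(m+1)\alpha}.$$
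Hence $f_{a,i}=(2^kN)^{-1}\sum_{\epsilon,l}\epsilon_i\sigma_{al}(\epsilon)z_l(\epsilon)$, as required.
\end{proof}

\begin{prop}\label{suff}
If $\cy^*$ has cotype $r<\infty$, then $M_{p,q}<\infty$ whenever $0<q<p<r'$.
\end{prop}

\begin{proof}
By \eqref{mono} we may decrease $q$, so assume that $q<1$. Choose $u>p$ and $\alpha,\beta$ with $1/r'<\alpha<\beta<1/u$, and take $k$ from Lemma~\ref{short}. Then choose $v\in(q,1)$ so close to $1$ that $k(1/v-1)\leq\beta-\alpha$. By \eqref{below1}, $M_{v,q}<\infty$.

Let $T:\cy\to L^q$ be a contraction, and let $f_1,\dots,f_n$ lie in the unit ball, with $n=k^m$. In the notation of Lemma~\ref{short},
$$\max_{i\leq n}|Tf_i|\leq\frac1N\sum_l|Tz_l|\leq\frac1N\Big(\sum_l|Tz_l|^v\Big)^{1/v},$$
and therefore
\begin{equation}\label{equalnorm}
\big\|\max_{i\leq n}|Tf_i|\big\|_q\leq M_{v,q}N^{1/v-1}n^\alpha\leq M_{v,q}\,n^\beta .
\end{equation}
Now let $(f_i)$ be any finite sequence with $\sum_i\|f_i\|^u\leq1$. Arrange it in order of decreasing norm, so that $\|f_i\|\leq i^{-1/u}$. Applying \eqref{equalnorm} to each block $k^m\leq i<k^{m+1}$, padded with zeros, we obtain
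$$\big\|\max_i|Tf_i|\big\|_q^q\leq\sum_{m\geq0}\big(M_{v,q}\,k^{(m+1)\beta}k^{-m/u}\big)^q .$$
The series converges and does not depend on $T$. Lemma~\ref{maxlem} completes the proof.
\end{proof}

\subsection{Sharpness of the exponents}

\begin{prop}\label{nec}
Let $\cy$ be infinite-dimensional and $s=p(\cy)$. If $p>s$, or if $p=s<2$, then $M_{p,q}=\infty$ for every $q<p$.
\end{prop}

\begin{proof}
We may assume that the scalars are real. Indeed, passing to the underlying real space does not change $p(\cy)$, and a real-valued real-linear map $S$ is dominated pointwise by the complex-linear map $f\mapsto Sf-iS(if)$.

The number $s'$ is the infimum of the cotypes of $\cy^*$. By the Maurey--Pisier theorem \cite{MP}, for every $n$ there are $y_1^*,\dots,y_n^*\in\cy^*$ with
$$\|a\|_{s'}\leq\Big\|\sum_ia_iy_i^*\Big\|\leq2\|a\|_{s'}\qquad(a\in\br^n).$$
Define $Q:\cy\to\ell^s_n$ by $Qf=(y_i^*(f))_i$. Then $\|Q\|\leq2$. By Hahn--Banach, the image under $Q$ of the unit ball is a convex set whose closure contains the unit ball of $\ell^s_n$. So there are $f_k$ with $\|f_k\|\leq2$ and $Qf_k=e_k$.

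If $p>s$, we may assume by \eqref{mono} that $q\geq s$. Regarding $Q$ as a map into $\ell^q_n$ gives $n^{1/q}\leq4M_{p,q}n^{1/p}$ for every $n$, so $M_{p,q}=\infty$.

If $p=s<2$, let $(\xi_i)$ be independent, identically distributed, symmetric $p$-stable variables, and put $Tf=\sum_i\xi_iy_i^*(f)$. Then $T:\cy\to L^q$ has norm at most $2\|\xi_1\|_q<\infty$, and $Tf_k=\xi_k$. Hence
$$\Big\|\Big(\frac1n\sum_{k\leq n}|\xi_k|^p\Big)^{1/p}\Big\|_q\leq4\|\xi_1\|_qM_{p,q}.$$
Since $\be|\xi_1|^p=\infty$, the left side tends to infinity, by the strong law of large numbers and Fatou's lemma.
\end{proof}

\subsection{The exponent $2$}
The following duality is standard.

\begin{lem}\label{summing}
$M_{2,1}(\cy)<\infty$ if and only if every bounded operator $c_0\to\cy^*$ is $2$-summing.
\end{lem}

\begin{proof}
By taking conditional expectations, we see that $M_{2,1}$ is the supremum of $m_2(S)$ over contractions $S:\cy\to\ell^1_n$, $n\geq1$. Their adjoints are exactly the contractions $S^*:\ell^\infty_n\to\cy^*$. Consider the supremum of $|\sum_k\langle Sf_k,a_k\rangle|$ subject to $\sum_k\|f_k\|^2\leq1$ and $\max_i\sum_k|a_k(i)|^2\leq1$. Optimising first in $(a_k)$ shows that it equals $m_2(S)$. Optimising first in $(f_k)$ shows that it equals the $2$-summing norm of $S^*$. By the closed graph theorem, these norms are uniformly bounded if and only if all bounded operators $c_0\to\cy^*$ are $2$-summing.
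\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
If $\cy$ has a finite basis $(e_i)$, then $|Tf|\lesssim\|f\|\sum_i|Te_i|$, and so every $M_{p,q}$ is finite. Let $\cy$ be infinite-dimensional. For $p\neq2$, \eqref{below1} and Propositions~\ref{suff} and \ref{nec} show that $M_{p,q}<\infty$ if and only if $p<p(\cy)$.

Suppose that $M_{2,u}<\infty$ for one $u<2$. Then $p(\cy)=2$ by Proposition~\ref{nec}, so $M_{u,q}<\infty$ for all $q<u$. By \eqref{mono}, $M_{2,q}<\infty$ for all $q<2$. Thus finiteness of $M_{2,q}$ does not depend on $q$, it forces $p(\cy)=2$, and it is characterised by Lemma~\ref{summing}.
\end{proof}

\section{A space whose dual fails cotype $2$}\label{sec:example}

We now prove Theorem~\ref{counter}. The space is built from Euclidean blocks of very different dimensions, and its unit ball contains sparse combinations of the columns of random matrices. Sparse combinations are too few to correlate with a random signed sum of all the columns, and this destroys cotype $2$. To bound $M_{2,1}$ we shall treat separately the columns which a given sequence of vectors uses often and those which it uses rarely.

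In this section the scalars are real, $|\cdot|$ is the Euclidean norm and $P_H$ is the orthogonal projection onto $H$. A vector is {\bf $s$-sparse} if it has at most $s$ nonzero entries.

\subsection{Random matrices}
We use three standard facts (see for example \cite{Ver}).
\begin{itemize}
\item A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.
\item An $n\times n$ standard Gaussian matrix has expected operator norm at most $2\sqrt n$.
\item The unit ball and the unit sphere of $\br^s$ have $\delta$-nets with at most $(1+2/\delta)^s$ points.
\end{itemize}
In the next lemma, (A1) is the usual restricted isometry bound and (A3) is the usual random embedding of $\ell^2$ into $\ell^1$.

\begin{lem}\label{matrices}
Fix $L\geq1$. Let $s_1$ be a sufficiently large integer, and put $s_{l+1}=s_l^{10}$, $n_l=s_l^4$, $D=\sum_{l\leq L}n_l$ and $N=D^2$. Then $\log(5N)\leq s_1$, and for $l\leq L$ there are matrices $A_l:\br^N\to\br^{n_l}$, with columns $a_{l,i}$, such that the following hold.
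\begin{enumerate}
\item[(A1)] $|A_lv|\leq4|v|$ for every $s_l$-sparse $v$.
\item[(A2)] For each subspace $H\subseteq\br^{n_l}$ with $\dim H\leq2s_l^2$ there is a set $E$ of at most $s_l^5$ indices such that $|P_HA_lv|^2\leq100s_l^{-2}|v|^2$ for every $s_l$-sparse $v$ which vanishes on $E$.
\item[(A3)] For any $t_l\in\br^{n_l}$, writing $\tau^2=\sum_l|t_l|^2/n_l$ and $b_i=\sum_l\langle a_{l,i},t_l\rangle$,
$$\frac\tau2\leq\frac1N\sum_i|b_i|\leq\Big(\frac1N\sum_ib_i^2\Big)^{1/2}\leq2\tau .$$
\end{enumerate}
\end{lem}

\begin{proof}
Since $N$ is bounded by a power of $s_1$ depending only on $L$, we have $\log(5N)\leq s_1$ for large $s_1$. Take $A_l=n_l^{-1/2}G_l$, where the $G_l$ are independent standard Gaussian matrices. We show that each property holds with probability tending to $1$ as $s_1\to\infty$. For the first two we drop the index $l$.

(A1). Take a $\frac12$-net in the unit ball of each $s$-dimensional coordinate subspace. In all there are at most $(5N)^s\leq e^{s^2}$ points. At each of them, $|Gv|\leq2\sqrt n$ except with probability $e^{-n/2}$. So, except with probability $e^{s^2-n/2}$, we have $|Gv|\leq4\sqrt n|v|$ for all $s$-sparse $v$.

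(A2). Let $V$ be an $N\times n$ matrix whose columns $v_1,\dots,v_n$ have norm at most $1$ and are supported in disjoint nonempty sets $S_1,\dots,S_n$ of size at most $s$. Put
$$\Phi(V)=\sup_{\dim H\leq2s^2}\|P_HGV\|_{HS}.$$
The columns of $V$ are orthogonal. Hence $\Phi(V)$ is a $1$-Lipschitz function of $G$, with mean at most $\sqrt2s\,\be\|GV\|\leq3s\sqrt n$. Thus $\bp(\Phi(V)>5s\sqrt n)\leq e^{-2s^2n}$. Choose the sets $S_r$ in all possible ways, and each column from a $\frac12$-net. This gives at most $(5N)^{sn}\leq e^{s^2n}$ matrices. Since $\Phi$ is a seminorm in $V$, except with probability $e^{-s^2n}$ we have $\Phi(V)\leq10s\sqrt n$ for every $V$. In other words,
$$\sum_{r=1}^n|P_HAv_r|^2\leq100s^2\qquad\text{for all such $V$ and $H$.}$$
Given $H$, take a maximal disjointly supported family of $s$-sparse unit vectors with $|P_HAv|^2>100s^{-2}$. It has fewer than $n=s^4$ members, and we let $E$ be the union of their supports.

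(A3). We have $b=\tilde Gw$, where $\tilde G$ is an $N\times D$ standard Gaussian matrix and $w=(t_l/\sqrt{n_l})_l$, so that $|w|=\tau$. For $|w|=1$, the quantities $N^{-1}\|\tilde Gw\|_1$ and $N^{-1/2}|\tilde Gw|$ are $N^{-1/2}$-Lipschitz in $\tilde G$. Their means are $\sqrt{2/\pi}$ and at most $1$ respectively. Except with probability $2\cdot21^De^{-N/200}$, on a $\frac1{10}$-net of the sphere the first is at least $0.69$ and the second is at most $1.1$. On the whole sphere the second is then at most $1.1/0.9<1.3$, and the first is at least $0.69-0.13>\frac12$.
\end{proof}

\subsection{The space}
Split the positive integers into consecutive intervals $I_1,I_2,\dots$ with $\#I_L=L$. Apply Lemma~\ref{matrices} for each $L$, labelling the matrices by $l\in I_L$ and their columns by a set $J_L$, where the $J_L$ are disjoint. We can arrange that $s_1\geq2$ and $s_{l+1}\geq s_l^{10}$ for all $l\geq1$. Then
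\begin{equation}\label{growth}
\sum_ls_l^{-1}\leq1,\qquad\sum_{l'<l}s_{l'}^9\leq s_l .
\end{equation}

An {\bf array} is a finitely supported real function $c=(c_{il})$ on $\bigcup_LJ_L\times I_L$. We write $c_l$ for its $l$th column, and we call $c$ {\bf sparse} if each $c_l$ is $s_l$-sparse. Put
$$\|c\|^2=\sum_i\Big(\sum_lc_{il}^4\Big)^{1/2}.$$
This is the norm of $\ell^2(\ell^4)$. It dominates each $|c_l|$, and it has type $2$: by Jensen's, Khintchine's and Minkowski's inequalities,
\begin{equation}\label{type2}
\be\Big\|\sum_k\epsilon_kc^{(k)}\Big\|^2\leq\sqrt3\sum_k\|c^{(k)}\|^2 .
\end{equation}

Let $\cy$ be the algebraic direct sum $\bigoplus_l\br^{n_l}$, and write $Ac=(A_lc_l)_l\in\cy$. Let $\|\cdot\|_\cy$ be the gauge of the convex hull of
$$\mathcal B=\{h\in\cy:|h|\leq1\}\cup\{Ac:c\text{ sparse},\ \|c\|\leq1\}.$$
By (A1), $|f_l|\leq4\|f\|_\cy$ for each $l$, so this is a norm. Completing $\cy$ does not change its dual. By Lemma~\ref{summing}, Theorem~\ref{counter} therefore follows from the next two propositions.

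\subsection{Failure of cotype $2$}

\begin{prop}
$\cy^*$ does not have cotype $2$.
\end{prop}

\begin{proof}
Fix $L$ and let $N=\#J_L$. For $i\in J_L$ let $x_i=(a_{l,i})_{l\in I_L}$, which acts on $\cy$ through the inner product. Apply (A3) with a single nonzero $t_l$ running through an orthonormal basis. This gives $\frac14\leq N^{-1}\sum_i|a_{l,i}|^2\leq4$ for each $l\in I_L$. Now $x_i=Ac$, where $c$ is the indicator of $\{i\}\times I_L$, so $\|x_i\|_\cy\leq L^{1/4}$. Therefore
\begin{equation}\label{big}
\frac1N\sum_i\|x_i\|_{\cy^*}\geq\frac{L^{-1/4}}N\sum_i|x_i|^2\geq\frac{L^{3/4}}4 .
\end{equation}

Let $w=N^{-1/2}\sum_i\epsilon_ix_i$. Then $\be|w|\leq2\sqrt L$. By (A3) and (A1), each $\langle a_{l,i},w_l\rangle$ is a Rademacher sum with variance at most $4|a_{l,i}|^2/n_l\leq64/n_l$. The subgaussian maximal inequality gives
$$\be\max_{i\in J_L}|\langle a_{l,i},w_l\rangle|\leq8\big(2\log(2N)/n_l\big)^{1/2}\leq12s_l^{-3/2}.$$
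If $c$ is sparse and $\|c\|\leq1$, then $\sum_i|c_{il}|\leq s_l^{1/2}$ for each $l$. So, by \eqref{growth}, the supremum of $|\langle Ac,w\rangle|$ over all such $c$ has expectation at most $12$. Hence $\be\|w\|_{\cy^*}\leq2\sqrt L+12$. Together with \eqref{big}, cotype $2$ would imply $L^{3/4}\lesssim L^{1/2}$ for all $L$, which is false.
\end{proof}

\subsection{The vector-valued inequality}

\begin{prop}
$M_{2,1}(\cy)<\infty$.
\end{prop}

\begin{proof}
Let $T:\cy\to L^1(X)$ be a contraction. There are measurable $t_l:X\to\br^{n_l}$ such that $Tf(x)=\sum_l\langle f_l,t_l(x)\rangle$. For a $\cy$-valued random vector $Z$ on a finite probability space $\Omega$, define the seminorm
$$\Lambda(Z)=\int_X\big(\be|TZ(x)|^2\big)^{1/2}\dmu(x).$$

\medskip\noindent
{\em Step 1: reduction to $\mathcal B$.} Suppose that $\sum_k\|f_k\|_\cy^2<1$. Choose $\rho_k>\|f_k\|_\cy$ with $\sum_k\rho_k^2=1$, and write $f_k/\rho_k$ as a convex combination $\sum_u\lambda_{ku}z_{ku}$ of points of $\mathcal B$. Let $Z$ take the value $z_{ku}$ with probability $\rho_k^2\lambda_{ku}$. By Jensen's inequality, $\sum_k|Tf_k|^2\leq\be|TZ|^2$. So it suffices to bound $\Lambda(h)$ and $\Lambda(Ac)$ by absolute constants, where $h$ is a random vector with $|h|\leq1$ and $c$ is a random sparse array with $\|c\|\leq1$.

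By Khintchine's inequality,
\begin{equation}\label{khin}
\Lambda(Z)\leq\sqrt2\,\be_\epsilon\Big\|\sum_{\omega\in\Omega}\epsilon_\omega\bp(\omega)^{1/2}Z(\omega)\Big\|_\cy .
\end{equation}
Since $\|\cdot\|_\cy\leq|\cdot|$, this gives
\begin{equation}\label{hilb}
\Lambda(Z)\leq\sqrt2\,\big(\be|Z|^2\big)^{1/2},
\end{equation}
which deals with $h$. It remains to treat $Ac$. From now on $L$ and $l$ run over the finitely many stages $L\leq L_0$ which contain the supports of all the values of $c$.

\medskip\noindent
{\em Step 2: frequently used columns.} Let $U_0=\emptyset$ and
$$U_l=\{i:\bp(c_{il'}\neq0)\geq s_{l'}^{-8}\text{ for some }l'\leq l\}.$$
These sets are deterministic and increasing. Since $\sum_i\bp(c_{il'}\neq0)\leq s_{l'}$, each $l'$ contributes at most $s_{l'}^9$ indices. So $\#U_{l-1}\leq s_l$ by \eqref{growth}. Write $c=c'+c''+c'''$, assigning the entry $c_{il}$ to the first, second or third term according as $i\in U_{l-1}$, $i\in U_l\setminus U_{l-1}$ or $i\notin U_l$. Each term is sparse and has norm at most $1$.

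Every linear combination of the values of $c'$ is sparse, because $\#U_{l-1}\leq s_l$. So \eqref{khin} and \eqref{type2} give $\Lambda(Ac')\leq2$.

Each row of $c''$ has at most one nonzero entry, so $\sum_l|c''_l|^2=\|c''\|^2\leq1$. By (A1), $|Ac''|\leq4$, and \eqref{hilb} gives $\Lambda(Ac'')\leq4\sqrt2$.

\medskip\noindent
{\em Step 3: rarely used columns.} Put $Z=Ac'''$ and $\beta_l=s_l^{-1}+\be|c_l|^2\leq2$. Let $H\subseteq\br^{n_l}$ have dimension at most $2s_l^2$, and take $E$ from (A2). The support of $c'''_l$ meets $E$ with probability at most $s_l^5s_l^{-8}$. Using (A1) on this event and (A2) off it, we get
\begin{equation}\label{flat}
\be|P_HZ_l|^2\leq100s_l^{-2}\,\be|c_l|^2+16s_l^{-3}\leq100s_l^{-2}\beta_l .
\end{equation}

Define $B_l:\br^{n_l}\to L^2(\Omega)$ by $B_lt=\langle Z_l,t\rangle$. Let $H'_l$ be spanned by orthonormal eigenvectors for the $s_l^2$ largest eigenvalues of $B_l^*B_l$. By \eqref{flat}, these eigenvalues have sum at most $100s_l^{-2}\beta_l$. Hence
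\begin{equation}\label{iso}
\|B_lt\|_2^2\leq100\beta_l|t|^2/n_l\qquad\text{for }t\perp H'_l .
\end{equation}
Let $H_l''$ be the image under $B_l^*$ of the span of the ranges of the $B_{l'}$, $l'<l$. By \eqref{growth}, $\dim H''_l\leq s_l$. Put $H_l=H'_l+H''_l$ and $W=(P_{H_l}Z_l)_l$. Then \eqref{flat} applies to $H_l$ and gives $\be|W|^2\leq200$. So $\Lambda(W)\leq20$ by \eqref{hilb}.

By the choice of $H''_l$, the subspaces $B_l(H_l^\perp)$ of $L^2(\Omega)$ are mutually orthogonal. Since $T(Z-W)(x)=\sum_lB_lP_{H_l^\perp}t_l(x)$, \eqref{iso} gives
\begin{equation}\label{rest}
\Lambda(Z-W)\leq10\int_X\Big(\sum_l\frac{\beta_l|t_l(x)|^2}{n_l}\Big)^{1/2}\dmu(x).
\end{equation}

\medskip\noindent
{\em Step 4: the remaining integral.} Choose independently uniform indices $i_L\in J_L$ and signs $\epsilon_L$. Let $\tilde c$ be the array whose only nonzero entries are $\tilde c_{i_Ll}=\epsilon_L\beta_l^{1/2}$, $l\in I_L$. It is sparse, and by Minkowski's inequality
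$$\|\tilde c\|^2=\sum_L\Big(\sum_{l\in I_L}\beta_l^2\Big)^{1/2}\leq\sum_ls_l^{-1}+\be\|c\|^2\leq2 .$$
We have $TA\tilde c(x)=\sum_L\epsilon_L\xi_L$, where $\xi_L=\sum_{l\in I_L}\langle a_{l,i_L},\beta_l^{1/2}t_l(x)\rangle$. By Khintchine's inequality, Minkowski's inequality and (A3),
$$\be|TA\tilde c(x)|\geq2^{-1/2}\Big(\sum_L(\be|\xi_L|)^2\Big)^{1/2}\geq2^{-3/2}\Big(\sum_l\frac{\beta_l|t_l(x)|^2}{n_l}\Big)^{1/2}.$$
The left side has integral at most $\be\|A\tilde c\|_\cy\leq\sqrt2$. So the integral in \eqref{rest} is at most $4$. Altogether $\Lambda(Ac)\leq2+4\sqrt2+20+40$, and the proof is complete.
\end{proof}

\section{Multilinear duality, Maurey factorisation and the endpoint}\label{sec:ext}

\subsection{Other Lebesgue exponents}
The arguments of \cite[Section 5]{CHV2} transfer Theorem~\ref{main} to $L^q$ norms.

\begin{thm}
Suppose that $p_j\in\cp(\cy_j)$ for each $j$, that the linear maps $T_j$ saturate $X$, and that for some $0<q\leq\infty$ we have $\|\prod_j|T_jf_j|^{\gamma_j}\|_q\leq B\prod_j\|f_j\|^{\gamma_j}$. Then the following hold, with $K$ independent of $X$ and of the $T_j$.

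\medskip\noindent
{\bf Case I (Multilinear duality).} If $q\geq1$, then for each nonnegative $G\in L^{q'}$ there are $g_j\geq0$ with $G\leq\prod_jg_j^{\theta_j}$ a.e. and $\int|T_jf|^{p_j}g_j\dmu\leq KB\|G\|_{q'}\|f\|^{p_j}$.

\medskip\noindent
{\bf Case II (Multilinear Maurey factorisation).} If $q<1$, then there are $g_j\geq0$ with $\int(\prod_jg_j^{\theta_j})^{q'}\dmu\leq1$ and $\int|T_jf|^{p_j}g_j\dmu\leq KB\|f\|^{p_j}$. Here $q'=q/(q-1)<0$.
\end{thm}

\begin{proof}
In Case I, apply Theorem~\ref{main} with the measure $G\dmu$ and put $g_j=\phi_jG$. In Case II, adjoin the map $T_{d+1}\lambda=\lambda\mathbf 1$ on the scalar field, with $p_{d+1}=1$, and use the weights $q\theta_1,\dots,q\theta_d,1-q$. Theorem~\ref{main} gives $\phi_1,\dots,\phi_{d+1}$, with the constant $R=K_0B^q$ in \eqref{concl} for some $K_0$. Then $(\prod_{j\leq d}\phi_j^{\theta_j})^{q'}\leq\phi_{d+1}$ and $\int\phi_{d+1}\dmu\leq R$. Put $g_j=R^{-1/q'}\phi_j$ and $K=K_0^{1/q}$.
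\end{proof}

\subsection{A weak-type substitute at the endpoint}
If $p_j=p(\cy_j)<2$, then disentanglement fails by Theorem~\ref{main}. For any strictly positive probability density $\rho$, \eqref{concl} is a bound for $|T_jf|^{p_j}\phi_j/\rho$ in $L^1(\rho\dmu)$. We show that for a suitable $\rho$ the corresponding weak-$L^1$ bound survives at the endpoint. This is a multilinear version of the theorems of Nikishin \cite{Nik} and Pisier \cite{Pis}, and the proof is an exhaustion argument in the same spirit. The hypothesis holds whenever $\cy_j$ has type $p_j$, and always when $p_j=1$. We do not claim a converse.

\begin{thm}[Weak-type disentanglement]
Suppose that $1\leq p_j\leq2$ and that $\cy_j^*$ has cotype $p_j'$ for each $j$. Suppose that the linear maps $T_j$ saturate $X$ and satisfy \eqref{hyp}. Then there are a probability measure $\mathrm d\nu=\rho\dmu$ with $\rho>0$, and functions $\phi_j>0$ with $\prod_j\phi_j^{\theta_j}=1$, such that
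$$\nu\big\{|T_jf|^{p_j}\phi_j>\lambda\rho\big\}\leq KB\,\lambda^{-1}\|f\|^{p_j}\qquad(f\in\cy_j,\ \lambda>0).$$
The constant $K$ is independent of $X$ and of the $T_j$.
\end{thm}

\begin{proof}
First, every contraction $T:\cy_j\to L^q$ satisfies
$$\big\|\max_k|Tf_k|\big\|_q\lesssim\Big(\sum_k\|f_k\|^{p_j}\Big)^{1/p_j}.$$
For $p_j=1$ this is \eqref{levy}. For $p_j>1$ and $q\geq1$ it follows from Lemma~\ref{duallem}, since $\max_k|Tf_k|\leq\be|TF(\epsilon)|$. For $p_j>1$ and $q<1$, Proposition~\ref{suff} lets us factorise through $L^1$ and use the case $q=1$.

Call $\sigma=(\sigma_1,\dots,\sigma_d)$ a {\em state} if each $\sigma_j\subseteq\cy_j$ is nonempty and countable, and
$$c(\sigma):=\sum_j\theta_j\sum_{f\in\sigma_j}\|f\|^{p_j}<\infty .$$
Put $g_j^\sigma=\sup_{f\in\sigma_j}|T_jf|^{p_j}$ and $\Phi(\sigma)=\int\prod_j(g_j^\sigma)^{\theta_j}\dmu$. Repeat the induction \eqref{step} with maxima in place of sums, and then use monotone convergence and the arithmetic-geometric mean inequality. This gives $\Phi(\sigma)\leq Rc(\sigma)$, where $R=K_0B$ and $K_0$ is independent of $X$ and of the $T_j$. Hence
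$$\Psi(\sigma):=\Phi(\sigma)-2Rc(\sigma)\leq-Rc(\sigma)\leq0 .$$

By saturation there is a state $\sigma^0$ with all $g_j^{\sigma^0}>0$ a.e. Choose successively $\sigma^{n+1}\supseteq\sigma^n$ with $\Psi(\sigma^{n+1})\geq\sup_{\sigma\supseteq\sigma^n}\Psi(\sigma)-2^{-n}$. Then $Rc(\sigma^n)\leq2-\Psi(\sigma^0)$, so the union $\sigma^\infty$ is a state. By monotone convergence $\Psi(\sigma^n)\to\Psi(\sigma^\infty)$. It follows that $\Psi(\sigma)\leq\Psi(\sigma^\infty)$ for every state $\sigma\supseteq\sigma^\infty$.

Let $g_j=g_j^{\sigma^\infty}$ and $I=\Phi(\sigma^\infty)\in(0,\infty)$, so that $0<g_j<\infty$ a.e. Put $\rho=I^{-1}\prod_jg_j^{\theta_j}$ and $\phi_j=I\rho/g_j$. Adjoining a single vector $f$ to $\sigma_j^\infty$ does not increase $\Psi$, so
$$(2^{\theta_j}-1)\,I\,\nu\{|T_jf|^{p_j}>2g_j\}\leq2R\theta_j\|f\|^{p_j}.$$
Since $2\theta_j\leq3(2^{\theta_j}-1)$, replacing $f$ by $(2I/\lambda)^{1/p_j}f$ gives the result with $K=6K_0$.
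\end{proof}

\begin{thebibliography}{99}

\bibitem{AGOS} N. Anari, L. Gurvits, S. Oveis Gharan and A. Saberi, \emph{Simply exponential approximation of the permanent of positive semidefinite matrices}, Proc. 58th IEEE Symposium on Foundations of Computer Science (2017).

\bibitem{Bou} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. 152 (1984), 1--48.

\bibitem{CHV1} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson, \emph{Multilinear duality and factorisation for Brascamp--Lieb-type inequalities with applications}, arXiv:1809.02449.

\bibitem{CHV2} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson, \emph{Disentanglement, multilinear duality and factorisation for non-positive operators}, arXiv:2003.03326.

\bibitem{CHV3} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson, \emph{A variational proof of a disentanglement theorem for multilinear norm inequalities}, arXiv:2106.16217.

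\bibitem{CN} P. G. Casazza and N. J. Nielsen, \emph{The solution to the Maurey extension problem for Banach spaces with the Gordon--Lewis property and related structures}, arXiv:math/9910073.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{DPR} E. Dubinsky, A. Pe{\l}czy\'nski and H. P. Rosenthal, \emph{On Banach spaces $X$ for which $\Pi_2(\mathcal L_\infty,X)=B(\mathcal L_\infty,X)$}, Studia Math. 44 (1972), 617--648.

\bibitem{KMS} N. J. Kalton and S. J. Montgomery-Smith, \emph{Set-functions and factorization}, Arch. Math. 61 (1993), 183--200; arXiv:math/9205206.

\bibitem{KT} N. J. Kalton and S.-C. Tam, \emph{Factorization theorems for quasi-normed spaces}, arXiv:math/9211207.

\bibitem{Mau} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

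\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.

\bibitem{Nik} E. M. Nikishin, \emph{Resonance theorems and superlinear operators}, Russian Math. Surveys 25 (1970), no. 6, 125--187.

\bibitem{Pis} G. Pisier, \emph{Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations}, Math. Ann. 276 (1986), 105--136.

\bibitem{Sz} A. Szankowski, \emph{$B(H)$ does not have the approximation property}, Acta Math. 147 (1981), 89--108.

\bibitem{Tal} M. Talagrand, \emph{Cotype and $(q,1)$-summing norm in a Banach space}, Invent. Math. 110 (1992), 545--556.

\bibitem{TJ} N. Tomczak-Jaegermann, \emph{The moduli of smoothness and convexity and the Rademacher averages of the trace classes $S_p$ $(1\leq p<\infty)$}, Studia Math. 50 (1974), 163--182.

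\bibitem{Ver} R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
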